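# Line shape of the memory effect in frustrated magnets, and a test for hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract**

A pause during zero-field cooling leaves a temperature selective dip in the magnetization of the pyrochlore Y₂Mo₂O₇, but hardly any in the kagomé compound (H₃O)Fe₃(SO₄)₂(OH)₆. Such dips are commonly read as evidence for a hierarchy of metastable states. We solve this experiment in the slow sweep limit, for finite networks of nearly degenerate valleys of any connectivity with continuously distributed Arrhenius barriers. The signal is always the sum of a step and a peak, two universal functions obtained in closed form. Aging is selective exactly when one static energy–susceptibility correlation vanishes, and a hierarchy is neither necessary nor sufficient for this. Nested valleys show up instead in the non-additivity of two distant stops, which we also compute. The results give quantitative constraints on both compounds.

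## Introduction

In the dc memory experiment [1], a sample is cooled in zero field with a stop of duration $t_w$ at $T_w$, and then reheated in a field $H$. One records the difference $\Delta M(T)$ from a run without the stop. A signal near $T_w$ is called *memory*, and its disappearance below $T_w$ is called *rejuvenation*.

Dupuis, Vincent, Hammann, Greedan and Wills [2] found both effects in Y₂Mo₂O₇ and associated them with a hierarchy of equilibration processes. In hydronium jarosite they found mainly a broad signal peaked at the freezing temperature $T_f$. They attributed it to evolution towards a temperature independent state.

Later work extended the comparison to other magnets [3–5]. Monte Carlo simulations on barrier trees related narrow dips to hierarchical landscapes, and weak broad features to non-hierarchical ones [4,6]. This classification remains in use [7], while the waiting time dependence is fitted phenomenologically [5].

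The closest master equation study is that of Sasaki et al. [8]. They showed that symmetric two-state particles have no zero-field memory, anticipated a weak effect for unequal levels, and simulated a dip in a trap model. We also build on three established ideas:

- the separation of activated time scales as a cause of memory [9];
- the freezing of slowly cooled two-level systems [10];
- the grouping of valleys into nested basins [11].

To our knowledge, none of these works gives the line shape for a general landscape or a necessary and sufficient condition for rejuvenation. We derive both, and then return to the two compounds. No new measurement or simulation is reported.

## The memory curve of an activated landscape

**Model.** The sample is an ensemble of independent regions. Each is a network with a bounded number of valleys $a$. A link $e$ is crossed from $a$ at the rate

$$\tau_0^{-1}\,(Z_e/Z_a)\,e^{-B_e/T}.$$

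The valley and saddle weights $Z_a(T,H)$ and $Z_e(T,H)$ may be random. Their logarithms are smooth, and uniformly bounded together with their derivatives. Valley $a$ has magnetization $T\partial_H\ln Z_a$.

Cooling starts at $T_i$ from any fixed distribution and proceeds at rate $r$ to $T_0>0$. Heating proceeds at rate $r_h$. Define

$$Le^L=\frac{T_f}{r\tau_0},\qquad W=\frac{L\,r\,t_w}{T_w},\qquad \lambda=\frac{r}{r_h}\,e^{L(T-T_w)/T_w}. \tag{1}$$

In practice $L\approx33$. We write $B_e=Lb_e$, so that $b_e$ is a blocking temperature, and let $L\to\infty$ at fixed $W$ and $r/r_h$. Barriers are then large compared with the differences between valleys, as expected for a weakly split degenerate manifold.

Links are grouped into *moves*, and all links of move $j$ share one value $b_j$. We make two assumptions:

i) Given the weights and the initial distribution, the $b_j$ have a joint density that is uniformly bounded, Lipschitz and of bounded support.

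ii) Adding one move to any set of other moves merges connected components at most in pairs.

Assumption ii) holds for every network in which each move is a single link. It also holds for every finite Ising system, with arbitrary interactions, in which move $j$ is the flip of spin $j$.

**Static quantities.** The *basins* at temperature $T$ are the components connected by moves with $b_j<T$. *Ideal cooling* keeps each basin in internal equilibrium. Whenever a basin splits, it freezes the populations of the two parts.

Consider a move with $b_j=T_w$ that joins basins $A$ and $B$. At $T_w$ and in zero field, put

$$Z_A=\sum_{a\in A}Z_a,\qquad s=\frac{Z_A}{Z_A+Z_B},\qquad \delta U=T^2\partial_T\ln\frac{Z_A}{Z_B}.$$

Thus $\delta U$ is the difference of the internal energies. We also need:

- $P$, the population of $A\cup B$ after ideal cooling.
- $\gamma$, the factor by which the field multiplies $(\sum_eZ_e)(Z_A^{-1}+Z_B^{-1})$ at $T_w$. The sum runs over the links of the move between $A$ and $B$.
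- $\delta M=M_A(T,H)-M_B(T,H)$. For $T<T_w$, $M_A$ is found by cooling $A$ ideally from $T_w$ to $T$ and equilibrating each sub-basin in the field. For $T\ge T_w$, it is the equilibrium magnetization of $A$.

With $\mathbb E$ the ensemble average, set

$$\langle X\rangle=\mathbb E\sum_j\delta(b_j-T_w)\sum_{\{A,B\}}P\,s(1-s)\,X .$$

We write $\tilde O(L^{-n})$ for $O(L^{-n}\ln^cL)$ with some constant $c$.

**Theorem 1.** *Fix $H$ and $T_w\in(T_0,T_i)$. Uniformly for $T$ in any closed subinterval of $(T_0,T_i)$,*

$$\Delta M=-L^{-2}\big\langle\delta U\,\delta M\,\Phi_W(\gamma\lambda)\big\rangle+\tilde O(L^{-3}), \tag{2}$$

*where*

$$\Phi_W(\lambda)=\int_\lambda^{\lambda+W}\frac{\ln(1+v)}{v}\,dv=\mathrm{Li}_2(-\lambda)-\mathrm{Li}_2(-\lambda-W). \tag{3}$$

Now consider stops at two fixed temperatures $T_1>T_2$. Their interference is $I=\Delta M_{12}-\Delta M_1-\Delta M_2$.

**Theorem 2.** *Under the same conditions,*

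$$I=\frac{\Phi_{W_1}(0)}{L^4}\,\mathbb E\sum_{j\ne k}\delta(b_j-T_1)\,\delta(b_k-T_2)\sum\big[Ps(1-s)\,\delta U\big]_1\big[\delta P\,s(1-s)\,\delta U\,\delta M\,\Phi_W(\gamma\lambda)\big]_2+\tilde O(L^{-5}). \tag{4}$$

*The inner sum runs over the pairs $\{A_1,B_1\}$ joined by $j$ and the pairs $\{A_2,B_2\}$ joined by $k$. Each bracket refers to its own stop. The factor $\delta P$ is the population of $A_2\cup B_2$ after ideal cooling from $A_1$, minus that after ideal cooling from $B_1$.*

## Derivation

Take $T_f=1$ and use the time $u=rt$. The master equation is $\dot p=pQ$, where link $e$ is crossed from $a$ at rate $k_e/Z_a$ and

$$k_e=LZ_e\,e^{L(1-b_e/T)}.$$

Its propagators are stochastic matrices, so they do not increase the $\ell^1$ norm.

Put $w=\ln^2L/L$ and $w'=\ln^3L/L$, and write $O(\epsilon^n)$ for $\tilde O(L^{-n})$. A quantity is *negligible* if it is smaller than every power of $1/L$. Thus $k_e$ is negligible if $b_e\ge T+w/2$, and $1/k_e$ is negligible if $b_e\le T-w/2$.

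A temperature is *clear* if no $b_j$ is closer to it than $w$. All bounds below are uniform in the initial distribution, so they extend linearly to signed distributions.

**Lemma 1.** *Let $\Pi$ equilibrate each component of a set $G$ of links, using the current weights. Suppose that $k_e\ge K$ on $G$, with $K$ large, and that $k_e\le\kappa$ between different components. Then, after a time $u$ at constant field,*

$$\|p-p\Pi\|_1\le C\big[e^{-cKu}+(1+\kappa)/K\big].$$

*Proof.* Write $Q=Q_0+Q_1$, where $Q_0$ contains the links inside components. Then $\Pi Q_0=Q_0\Pi=0$, and $\xi=p-p\Pi$ obeys

$$\dot\xi=\xi Q_0+pQ_1(1-\Pi)-p\dot\Pi .$$

Use the norm $\|\xi\|^2=\sum_a\xi_a^2/Z_a$, which is equivalent to the $\ell^1$ norm. The quadratic form of $-Q_0$ is $\sum_{e=ab}k_e(\xi_a/Z_a-\xi_b/Z_b)^2$.

Since $\xi$ sums to zero on each component, each $|\xi_a/Z_a|$ is bounded by a sum of such differences along a path in $G$. The form is therefore at least $cK\|\xi\|^2$. The weights vary at a bounded rate, so

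$$d\|\xi\|/du\le-(cK-C)\|\xi\|+C(1+\kappa).$$

Integration gives the claim. ∎

**Lemma 2.** *(a) Between two clear temperatures, cooling agrees with ideal cooling up to $O(\epsilon)$. (b) For any barriers, a stop changes $p$ by $O(\epsilon)$. The change is negligible if $T_w$ is clear.*

*Proof.* On a range of clear temperatures, basin populations are conserved and Lemma 1 gives internal equilibrium, both up to negligible errors. This covers those ranges, and any stop made in them.

The other temperatures form a bounded number of intervals of length $O(w)$. Let $T^*$ be the upper end of one interval, and let $G$ consist of the links with $b_e<T^*$. All other links have negligible rates below $T^*$.

The vector $q(T)=p(T^*)\Pi(T)$ satisfies $qQ_0=0$. Hence, up to negligible terms,

$$\frac{d}{du}(p-q)=(p-q)Q-\dot q .$$

By contraction, $\|p-q\|_1=O(\epsilon)$ throughout the interval. This holds both before and after a stop, during which $q$ is constant. That proves (b).

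Within the interval, ideal cooling only equilibrates subsets of the components of $G$. Such an operation at temperature $T$ leaves $q(T)$ invariant. Ideal cooling therefore also stays within $O(\epsilon)$ of $q$, which proves (a). ∎

**Proof of Theorem 1.**

*i) Relevant barriers.* By Lemma 2(b), the signal is negligible unless some $b_j$ lies within $w$ of $T_w$. Suppose that, in addition, another barrier lies within $w'$ of $T_w$, $T$ or $T_i$. This event has probability $O(\epsilon^2)$ and its signal is $O(\epsilon)$. It contributes $O(\epsilon^3)$, and we discard it.

*ii) Reduction to pairs.* Within $3w$ of $T_w$, apply Lemma 1 with $G$ the moves below $b_j$. Here $K\ge e^{c\ln^3L}$ and $\kappa\le e^{C\ln^2L}$. Within $2w$ of $T_w$, the departure from internal equilibrium is therefore negligible, even after multiplication by $\kappa$.

Each pair joined by move $j$ then obeys, up to negligible terms,

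$$\dot p(A)=-\Gamma\,[\,p(A)-p(A\cup B)\,s(T,H)\,],\qquad \Gamma=\Big(\sum_ek_e\Big)\big(Z_A^{-1}+Z_B^{-1}\big). \tag{5}$$

The populations of unpaired basins are constant. So is $p(A\cup B)$, which equals $P+O(\epsilon)$ by Lemma 2(a).

*iii) Solution.* Put $x=L(T-T_w)/T_w$ and $z=\Gamma(T_w,0)\,T_w/L$. For $|T-T_w|\le2w$,

$$\Gamma T_w/L=ze^x\,[1+O(\epsilon)]$$

in zero field, with an extra factor $\gamma$ in the field. The relative error is harmless, because $e^{-\Lambda(1+O(\epsilon))}=e^{-\Lambda}+O(\epsilon)$ uniformly in $\Lambda\ge0$.

Integrate (5) from $T_w+2w$ down to $T_w$. The initial departure from equilibrium is damped to a negligible amount. On arrival, $p(A)$ exceeds its equilibrium value by

$$\frac{PT_w}{L}\,\partial_Ts\int_0^\infty e^{-z(e^x-1)}dx=\frac{PT_w}{L}\,\partial_Ts\;e^zE_1(z),$$

up to $O(\epsilon^2)$. Here $E_1(z)=\int_1^\infty e^{-zt}\,dt/t$.

The stop removes a fraction $1-e^{-Wz}$ of this lag. Afterwards, the difference $d$ between the values of $p(A)$ in the two runs obeys $\dot d=-\Gamma d$. Further cooling multiplies $d$ by $e^{-z}$. It is frozen below $T_w-2w$, and reheating multiplies it by $e^{-z\gamma\lambda}$. Since $T^2\partial_Ts=s(1-s)\,\delta U$, we obtain

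$$d=-\frac{Ps(1-s)\,\delta U}{LT_w}\,E_1(z)\,(1-e^{-Wz})\,e^{-z\gamma\lambda}+O(\epsilon^2). \tag{6}$$

In particular $d=O(\epsilon)$.

*iv) Reading.* Each pair contributes $d\,\delta M+O(\epsilon^2)$ to the signal. There are three cases.

- For $|T-T_w|\le2w$, this follows from the internal equilibrium of $A$ and $B$.
- For $T>T_w+2w$, the difference between the runs is already negligible at $T_w+2w$, and stays so by contraction. The leading term of (6) is negligible too.
- For $T<T_w-2w$, the temperature $T$ is clear and $A$ and $B$ evolve separately. Lemma 2(a) gives their sub-basin populations when cooling passes $T$. These stay frozen until heating returns to $T$. Lemma 1 then gives equilibrium in the field within each sub-basin, which is the definition of $\delta M$.

*v) Averaging.* At fixed values of the other barriers, $|db_j|=(T_w/L)\,dz/z$. Three replacements each cost at most $O(\epsilon^3)$: evaluating the density at $b_j=T_w$, restoring the discarded values of the other barriers, and extending $z$ to $(0,\infty)$. The error in (6) also integrates to $O(\epsilon^3)$. The remaining integral is

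$$\int_0^\infty\frac{dz}{z}\,E_1(z)(1-e^{-Wz})e^{-z\gamma\lambda}=\int_{\gamma\lambda}^{\gamma\lambda+W}\!dv\int_1^\infty\frac{dt}{t(t+v)}=\Phi_W(\gamma\lambda).$$

This gives (2). ∎

**Proof of Theorem 2.** Let $R_1,R_2$ be the propagators of the stops, and $V,V',V''$ those of the sweeps. For one region with initial distribution $p_0$ and vector of valley magnetizations $m$,

$$I=p_0\,V(R_1-1)\,V'(R_2-1)\,V''m .$$

By Lemma 2(b), $V(R_1-1)$ and $V'(R_2-1)$ each have norm $O(\epsilon)$. Their product is negligible unless there are barriers within $w$ of both $T_1$ and $T_2$.

The event that a third barrier also lies within $w'$ of $T_1$, $T_2$, $T$ or $T_i$ has probability $O(\epsilon^3)$. It contributes $O(\epsilon^5)$.

Otherwise, the difference left by the first stop at $T_1-2w$ is $\sum d_1(\pi_{A_1}-\pi_{B_1})$. Here $\pi_A$ is the equilibrium distribution in $A$, and $d_1$ is (6) at $\lambda=0$. Apply steps ii)–iv) to the second stop, starting from $\pi_{A_1}$ and from $\pi_{B_1}$. Subtracting the two results replaces $P$ by $\delta P$.

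The product has error $O(\epsilon^3)$. Integrating over both barriers as in step v) gives (4). ∎

## Selective and cumulative aging

Assume that the ensemble is symmetric under $H\to-H$. Write $\delta M=\delta m+H\,\delta\chi+\dots$ and $\gamma=1+H\gamma'+\dots$. To first order in $H$, the leading term of (2) becomes

$$\frac{\Delta M}{H}=-\frac{S(T)\,\Phi_W(\lambda)+D\,\Psi_W(\lambda)}{L^2}, \tag{7}$$

with

$$S(T)=\langle\delta U\,\delta\chi(T)\rangle,\qquad D=-\langle\delta U\,\delta m\,\gamma'\rangle,$$

$$\Psi_W(\lambda)=-\lambda\Phi_W'(\lambda)=\ln(1+\lambda)-\frac{\lambda}{\lambda+W}\ln(1+\lambda+W). \tag{8}$$

Both averages are Lipschitz in $T$, because the barrier density is bounded. Since $\Psi_W$ decays exponentially in $|\ln\lambda|$, we may evaluate $D$ at $T_w$.

The function $\Psi_W$ is a positive peak, of width proportional to $T_w/L$. The function $\Phi_W$ is a step, equal to $\Phi_W(0)$ well below $T_w$ and to zero well above. The landscape sets only their amplitudes. There are five consequences at leading order.

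**i) Rejuvenation is complete if and only if $S(T)=0$ below $T_w$.** Indeed, at fixed $T<T_w$, (7) reduces to $-S(T)\Phi_W(0)/L^2$. A stop always favors the basin of lower energy. This stays invisible at lower temperatures exactly when that basin is, on average, neither more nor less susceptible than its partner.

**ii) The waiting time dependence is universal.** The height of the step and the area of the peak both follow

$$\Phi_W(0)=\int\Psi_W\,d\ln\lambda=-\mathrm{Li}_2(-W).$$

This behaves as $W$ for short stops, and as $\tfrac12\ln^2W+\pi^2/6$ for long ones.

**iii) A hierarchy is not necessary for selective memory.** Take regions with two valleys, energies $\pm E$, moments $\pm\mu$ and constant $Z_e$. Let $\rho$ be the density of their blocking temperatures. Then $S=0$ and $\gamma'=(s-\tfrac12)\,\delta m/T_w$, so that

$$D=\rho(T_w)\,\mu^2\,\frac{y\tanh y}{\cosh^2y}>0,\qquad y=E/T_w .$$

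These independent units give a pure dip at every stop temperature where $\rho>0$.

**iv) A hierarchy is not sufficient.** Take a barrier tree of any depth, with distinct valley energies $E_a$ and no spontaneous moments. Give the valleys susceptibilities $\chi_0+\alpha E_a$, with $\alpha>0$. Then $D=0$, while $S(T_w)=\alpha\langle\delta U^2\rangle$ is generically positive. The signal is a pure step, although the landscape is nested and its equilibrium state depends on temperature.

**v) Interference detects nesting.** Two distant stops add at order $L^{-2}$ in every landscape of the class. Observed additivity [12] therefore cannot distinguish between these landscapes.

The term (4) can. Its factor $\delta P$ vanishes unless $A_2\cup B_2$ lies inside $A_1$ or $B_1$. After summation, it measures how much the memory written at $T_2$ depends on the basin chosen at $T_1$. For independent two-valley units it vanishes.

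To see that it can be nonzero, take the pair of example iii), blocked near $T_2$. Attach a third valley by a link blocked near $T_1$. Then $\delta P=1$, and (4) is nonzero whenever the third energy differs from the mean energy of the pair at $T_1$.

## Hydronium jarosite (H₃O)Fe₃(SO₄)₂(OH)₆

In [2], a stop of $3\times10^4$ s at 8 K gave a small feature near 8 K and a larger one near $T_f=17.8$ K. Theorem 1 allows an unselective signal only *below* the stop. No landscape of our class produces the larger feature, however simple or complex it is.

For a two-valley process this can be quantified without taking a limit. Let its physical relaxation rate $\Gamma$ increase with $T$, and let reheating spend a time $t'$ above a temperature $T'$. The population shift that survives is at most

$$\Gamma(T_w)\,t_w\,e^{-\Gamma(T')t'}\le\frac{t_w}{e\,t'}\,\frac{\Gamma(T_w)}{\Gamma(T')}. \tag{9}$$

Take $T'=16$ K and a reading at 17 K, so that $t'\approx670$ s at 1.5 mK/s. If $\Gamma=\tau_0^{-1}e^{-B/T}$, then $\Gamma(8\,\mathrm K)=\tau_0\Gamma(16\,\mathrm K)^2$. For every $B$, the left side of (9) is then at most $4t_w\tau_0/(et')^2$. This is about $4\times10^{-14}$ for $\tau_0=10^{-12}$ s.

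With an arbitrary prefactor, (9) shows that a surviving shift of 1% needs an apparent activation energy below about 120 K. Ordinary blocking at 16 K corresponds to more than 500 K. If the feature at $T_f$ is intrinsic, it calls for weakly temperature dependent *rates*, or for dynamics outside our class. A temperature independent final state does not by itself explain it.

The weakness of the selective feature has a possible explanation in the factor $\delta U$ of (2). In every classical kagomé ground state, all neighboring spins make the same angle. Weak bond disorder therefore leaves these states degenerate at first order, unlike those of the pyrochlore [13]. A weak dip is thus compatible with the hierarchy of kagomé barriers found in [14]. We offer this as an interpretation, not as a derived property of the compound.

## The Y₂Mo₂O₇ pyrochlore

Here the signal vanishes away from the stops [2]. Within our class, this means $S\approx0$.

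For the stop at 15 K, $r=4.2$ mK/s and $t_w=10^4$ s. Taking $r_h=r$ and $\tau_0=10^{-12}$ s gives $L\approx33$ and $W\approx91$. Expression (8) then has a maximum of about 2.24 near $\lambda=30$, with half maxima near $\lambda=2.5$ and $\lambda=300$.

At leading order the dip is therefore about 2.2 K wide and lies about 1.6 K above the stop, whatever the landscape. Reference [2] describes the dips as lying at the stop temperatures, and we have not fitted its data. If the shift is absent, the leading-order law fails for all these landscapes at once.

The depth gives a second constraint. Suppose that each saddle moment lies midway between the moments of its two basins. Then $\gamma'=(s-\tfrac12)\,\delta m/T_w$, and

$$|D|\le\tfrac12\,\bar U g,\qquad \bar U=\frac{\langle|\delta U|\,\delta m^2\rangle}{\langle\delta m^2\rangle},\qquad g=\frac{\langle\delta m^2\rangle}{T_w}.$$

Here $g$ is the susceptibility released per kelvin by unblocking. If $g$ is of order $\chi/T_w$, the reported depth of 1.5% requires $\bar U\gtrsim14\,T_w$.

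Energy differences of order $T_w$ thus fall short by about a factor of ten. This estimate suggests basins whose large energy difference is compensated by entropy, at the edge of the regime treated here.

## Conclusion

For nearly degenerate activated landscapes, the qualitative distinction between selective and cumulative aging can be replaced by the closed formula (7). Selectivity is equivalent to the vanishing of the correlation $S$, and it does not establish a hierarchy.

A test for nesting is the interference (4) between two distant stops. Its natural scale relative to a single dip is $\Phi_W(0)/L^2$, about 1% under the conditions of [2].

The theorems hold for $L\to\infty$ at a bounded number of valleys per region. They do not cover critical dynamics at $T_f$, unbounded domain growth, or the temperature chaos studied in spin glass simulations [15]. They constrain the dynamics of the two compounds, but do not identify the microscopic origin of their freezing.
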